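# Volatility from the histogram of stock price differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** The usual statistics of stock price differences fail on long samples of a multiplicative process. We ask what can be achieved by any estimator which, like them, ignores the order of the data. The price is a geometric Brownian motion with volatility $\sigma$, sampled $N$ times with step $\tau$. We prove that the histogram of differences keeps a fraction $1/(1+N^2\sigma^2\tau/6)$ of the Fisher information in the returns, up to an error that vanishes with $\tau$ uniformly in $N$. The critical sample size is thus of order $\tau^{-1/2}$. On a fixed time window the histogram still allows consistent estimation of $\sigma$, and the minimax rate is exactly $(\ln N)^{-1/2}$.

## 1. Introduction

Two descriptions of a speculative price have long coexisted. Bachelier [1] took the price changes as the independent variables. Osborne [2] replaced them by the changes in the logarithm of the price, the returns. Over one short step the two are nearly proportional, and high-frequency data are therefore often analysed through price differences even when the multiplicative model is accepted.

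Masoliver, Montero and Perelló [3] showed that this practice is unsafe. They found that the sample mean and variance of $N$ price differences are biased and inconsistent. For a Wiener return with drift $\mu$ and volatility $\sigma$, they proposed to trust these two estimators only when

$$\tfrac12(\mu+\sigma^2/2)N\tau\ll1. \tag{1}$$

Later work has examined the gap between time and ensemble averages in such processes [4, 5] and the time-averaged squared price increments [6]. These studies concern particular statistics. They leave open whether a better statistic would repair the analysis.

The purpose of this paper is to settle that question. If the initial price and the order of the differences are kept, the returns can be reconstructed and nothing is lost. However, sample moments, tail indices and empirical distributions all depend only on the unordered list of differences. We call this list the *histogram*, with no binning implied, and we consider every estimator based on it. We obtain two results.

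**(A)** Let $\mathcal E(N,\tau)$ be the ratio of the Fisher information on $\sigma$ in the histogram to that in the returns. For fixed $\mu$ and $\sigma$,

$$\sup_{N\ge1}\left|\mathcal E(N,\tau)-\frac1{1+N^2\sigma^2\tau/6}\right|\longrightarrow0\qquad(\tau\to0). \tag{2}$$

Half of the information is lost at $N_c=\sqrt6/(\sigma\sqrt\tau)$. This is far below the size allowed by rule (1), which controls only the bias. A simple estimator attains the bound.

**(B)** On a fixed window $T=N\tau$, an explicit function of the histogram estimates $\sigma$ with error of order $(\ln N)^{-1/2}$. No function of the histogram converges faster, even if the drift and the initial price are known. The returns give $N^{-1/2}$.

To our knowledge both results are new. Several of the tools have antecedents. Deconvolution of logarithmic increments is used for volatility densities in [7], and volatility occupation measures are estimated from ordered data in [8]. The roughness of local time in the space variable [9] is what makes $\sigma$ recoverable here. Moment matching is a standard method for mixtures [10]. Han and Niles-Weed [11] and Liang and Han [12] compare a shuffled sample of *independent* variables with an independent, identically distributed (iid) one. Our differences generate their own scale and are dependent, so we use a sequential entropy argument instead, in the spirit of [13].

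Section 2 studies the occupation measure of the return. Section 3 turns to the price differences, and section 4 to the law of their histogram. Section 5 proves (A) and (B); its first subsection can be read on its own. Section 6 concludes.

## 2. The return

### 2.1. The Wiener model

The price is $S(t)=S_0e^{R(t)}$, with $R(t)=\mu t+\sigma B(t)$ and $B$ a standard Brownian motion. The differences are $Z_k=S(k\tau)-S((k-1)\tau)$, $1\le k\le N$, and $\Omega$ is their histogram.

Until section 5 we rescale so that $T=1$ and $S_0=1$. We write $a\lesssim b$ for $a\le Cb$. Constants do not depend on $N$ or $K$, and are uniform for bounded $\mu$ and for $\sigma$ in a compact subset of $(0,\infty)$. Total variation distance and relative entropy are denoted by TV and KL.

### 2.2. The spectrum of the occupation measure

Define

$$I(\omega)=\int_0^1e^{i\omega R(t)}dt,\qquad J_t(\omega)=\int_0^te^{i\omega[R(t)-R(s)]}ds.$$

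Then $|I|^2=2\,\mathrm{Re}\int_0^1J_t\,dt$. Itô's formula gives $dJ=(1-\kappa J)dt+i\omega\sigma J\,dB$, with $\kappa=\sigma^2\omega^2/2-i\mu\omega$. Hence

$$\frac{\omega^2|I|^2}4=\mathrm{Re}\left[\frac{\omega^2}{2\kappa}\Big(1-J_1+i\omega\sigma\int_0^1J_t\,dB\Big)\right].$$

By time reversal, $J_t(\cdot)$ has the law of $\int_0^te^{i\cdot R(r)}dr$. For $r<r'$, the mean of $e^{i\omega R(r)-i\omega'R(r')}$ has modulus $\exp\{-\sigma^2[(\omega-\omega')^2r+\omega'^2(r'-r)]/2\}$. Therefore, for $K\ge1$ and $\omega,\omega'\in[K,2K]$,

$$\big|E\,J_t(\omega)\overline{J_t(\omega')}\big|\lesssim K^{-2}(1+|\omega-\omega'|)^{-2}. \tag{3}$$

We now average over $\omega\in[K,2K]$. By (3) and the Itô isometry, the averaged stochastic integral has variance $O(1/K)$. The term $J_1$ is $O(1/K)$ in $L^2$, and $\mathrm{Re}(\omega^2/2\kappa)=\sigma^{-2}+O(K^{-2})$. Thus

$$E\left|\frac1{4K}\int_K^{2K}\omega^2|I(\omega)|^2d\omega-\frac1{\sigma^2}\right|\lesssim K^{-1/2}. \tag{4}$$

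The rest of this section proves a converse: $K$ moments of the occupation measure cannot give a precision better than $K^{-1/2}$.

### 2.3. The moments of a squared Brownian bridge

Let $\varphi$ be a standard Brownian bridge on $[-1,1]$, with values in $\mathbb R^4$ and vanishing at both ends. Put $M=(M_0,\dots,M_K)$, where $M_j=\int x^j|\varphi(x)|^2dx$. We shall prove the following.

*Let the law of $\varphi$ be reweighted by any fixed probability density $\varrho(\varphi)$. Then*

$$\mathrm{TV}(M,c^2M)\to0\quad\text{if } K\to\infty,\ \sqrt K(c-1)\to0. \tag{5}$$

The method is to construct a Cameron–Martin vector field that dilates $M$ and has divergence of order $\sqrt K$. In this subsection $E$ refers to the unweighted bridge.

*Polynomials.* Set $w=1-x^2$, $\epsilon=1/100$ and $\alpha=3-2\epsilon$. For polynomials $p$ of degree at most $K$, put $\|p\|^2=\int p^2w^\alpha$. Then

$$\int p'^2w^{\alpha+1}+\int p^2w^{\alpha-1}\lesssim K^2\|p\|^2,\qquad \sup p^2w^{\alpha+1/2}\lesssim K\|p\|^2. \tag{6}$$

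The first integral is bounded through the eigenvalues $j(j+2\alpha+1)$ of the Jacobi operator. The second follows on integrating $(xw^\alpha)'=(1+2\alpha)w^\alpha-2\alpha w^{\alpha-1}$ against $p^2$ by parts. The supremum follows on integrating the derivative of $p^2w^{\alpha+1/2}$ and using Cauchy–Schwarz.

*Interpolation.* Let $\psi$ be the linear interpolation of $\varphi$ at the points $\pm[1-(j/K)^{1/\epsilon}]$, $0\le j\le K$. Except for the two end cells, the cell containing $x$ has length of order $w^{1-\epsilon}/K$. Let $\mathcal I=\{w\ge K^{-3}\}$.

Let $H$ be the Cameron–Martin space, with norm $(\int|k'|^2)^{1/2}$, and let $D$ be the Malliavin derivative. We write $|DY|^2=\sum_n|D_{k_n}Y|^2$ for an orthonormal basis $(k_n)$ of $H$. If $Y$ is linear in $\varphi$, then $|DY|^2=E|Y|^2$, and

$$E|\varphi|^2+E|\psi|^2\lesssim w,\qquad E|\varphi-\psi|^2\lesssim \frac{w^{1-\epsilon}}K,\qquad E|\psi'|^2\lesssim \frac Kw\ \text{ on }\mathcal I. \tag{7}$$

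There are $O(K)$ cells. So there is a variable $\Xi\ge1$, all of whose $L^p$ norms are $O(\sqrt{\ln K})$, such that on $\mathcal I$

$$|\varphi-\psi|\le\Xi K^{-1/2}w^{(1-\epsilon)/2},\qquad|\psi'|\le\Xi K^{1/2}w^{-1/2}.$$

*The vector field.* Fix a large number $A$, on which constants may now depend. Choose a smooth $F:\mathbb R^4\to\mathbb R^4$ with $F(z)=z/|z|^2$ for $|z|\ge1$. Choose also a smooth $h:\mathbb R\to[1/4,2]$, with bounded derivative, equal to the identity on $[1/2,3/2]$. Define

$$b=\frac{w^{(1+\epsilon)/2}}A,\quad U=\frac1bF\Big(\frac\psi b\Big),\quad\Gamma=h\big(1+(\varphi-\psi)\cdot U\big),\quad\theta=w^{\alpha-1}(w-K^{-3})_+ .$$

By (6), $\int p^2\theta\Gamma\ge\|p\|^2/8$ for large $K$. Hence there is a unique polynomial $q$ of degree at most $K$ such that

$$\int pq\,\theta\Gamma=\int p\,\varphi\cdot(\varphi-\psi)\quad\text{for all $p$ of degree at most }K. \tag{8}$$

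Our field is $V=\psi+\theta qU$.

The $j$th partial derivative of $U$ in $\psi$ is $O(b^{-1-j})$, and a partial derivative in $x$ costs a further factor $1/w$. With (7), this shows that both $Y=U$ and $Y=DU$ satisfy, on $\mathcal I$,

$$|Y|\lesssim w^{-1/2-\epsilon},\qquad|Y'|\lesssim\Xi K^{1/2}w^{-3/2-2\epsilon}.$$

It also gives $|D\Gamma|\lesssim\Xi K^{-1/2+5\epsilon}$ on $\mathcal I$. From (8) and its derivative we obtain

$$\|q\|^2\lesssim\int|\varphi|^2|\varphi-\psi|^2w^{-\alpha},$$

$$\sum_n\|D_{k_n}q\|^2\lesssim\int\Big(w|\varphi-\psi|^2+|\varphi|^2\frac{w^{1-\epsilon}}K\Big)w^{-\alpha}+\|q\|^2\sup_{\mathcal I}|D\Gamma|^2 .$$

The integrands have $L^p$ norms $O(K^{-1}w^{\epsilon-1})$, and $w^{\epsilon-1}$ is integrable. Therefore

$$\|q\|^2+\sum_n\|D_{k_n}q\|^2=O(1/K)\quad\text{in every }L^p,\ p<\infty. \tag{9}$$

For either choice of $Y$, the product rule and (6) give

$$\|\theta pY\|_H^2\lesssim\int p'^2w^{\alpha+1}+\int p^2w^{\alpha-1}+\Xi^2K\int_{\mathcal I}p^2w^{\alpha-6\epsilon}\lesssim(K^2+\Xi^2K^{1+18\epsilon})\|p\|^2. \tag{10}$$

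We apply this to $\theta qU$ and to its derivative $\theta(Dq)U+\theta q\,DU$. The remaining part $\psi$ of $V$ is an orthogonal projection of rank $O(K)$. The usual bound for the Gaussian divergence $\delta$ [14, section 1.3] then yields

$$E\,\delta(V)^2\le E\|V\|_H^2+E\|DV\|_{\rm HS}^2\lesssim K .$$

*The cutoff.* Let $\Lambda_1=\min_{\mathcal I}|\psi|/b$ and $\Lambda_2=\max_{\mathcal I}|\varphi-\psi|/b$. Let $\chi\in[0,1]$ be a fixed Lipschitz function of $(\Lambda_1,\Lambda_2)$, chosen as a product of two ramps. It equals one if $\Lambda_1\ge2$ and $\Lambda_2\le1/4$, and zero if $\Lambda_1\le1$ or $\Lambda_2\ge1/2$.

We have $\Lambda_2\lesssim\Xi K^{-1/2+3\epsilon}\to0$ in probability. Moreover $\inf|\varphi|w^{-(1+\epsilon)/2}>0$ almost surely. This is because four-dimensional Brownian motion avoids the origin and satisfies $|B(t)|/t^{(1+\epsilon)/2}\to\infty$ as $t\to0$ [15]. Thus $\liminf_KE\chi\to1$ as $A\to\infty$.

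Moving in the direction $\psi$ rescales $\Lambda_1$ and leaves $\Lambda_2$ unchanged. For the other part of $V$, (6) gives

$$|\theta qU|/b\lesssim|q|w^{\alpha-1-\epsilon}\lesssim\sqrt K\|q\|.$$

The same bound holds on $\mathcal I$ for its interpolant, since $b$ varies by a bounded factor on each cell meeting $\mathcal I$. Hence $E|D_V\chi|\lesssim1$ by (9).

*Integration by parts.* Where $\chi>0$ we have $\Gamma=\varphi\cdot U$ on $\mathcal I$. Equation (8) then gives $\int p\,\varphi\cdot V=\int p|\varphi|^2$, that is, $D_VM=2M$.

By density in $L^1$, we may assume that $\varrho$ is a smooth function of finitely many values of $\varphi$, bounded together with its gradient. For a smooth, compactly supported $f$ with $|f|\le1$,

$$\frac d{dt}E\big[\varrho\chi f(e^{2t}M)\big]=E\big[f(e^{2t}M)\{\varrho\chi\,\delta(V)-\chi D_V\varrho-\varrho D_V\chi\}\big]=O(\sqrt K).$$

So $\mathrm{TV}(M,c^2M)\le\sup\varrho\cdot E(1-\chi)+C_{A,\varrho}\sqrt K|\ln c|$. Letting $K\to\infty$ and then $A\to\infty$ proves (5).

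### 2.4. The moments of the occupation measure

Let $\Theta_K(c,h)$ be the vector made of $cB(1)$ and of $\int_0^1[h+cB(t)]^jdt$, $1\le j\le K$. We now show that

$$\mathrm{TV}\big(\Theta_K(c,h),\Theta_K(1,0)\big)\to0\quad\text{if }K\to\infty,\ \sqrt K(c-1)\to0,\ h\to0. \tag{11}$$

Run $B$ up to an independent exponential time $t$. Let $y$ be its endpoint and $[\beta_-,\beta_+]$ its range, with centre $\beta$ and half-length $r$. Write its local time as $L(\beta+rx)=rf(x)$. We claim that the law of $(\beta_-,\beta_+,y,f)$ is absolutely continuous with respect to the product of Lebesgue measure and the law of $|\varphi|^2$.

By the occupation formula $dt=\int dy\,dL_t(y)$, it suffices to stop $B$ when its local time at $y$ reaches $l$, with $(y,l)$ distributed by Lebesgue measure. Take $y>0$, the other case being symmetric. We use three classical facts about squared Bessel processes, $\mathrm{BESQ}^d$.

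- By the Ray–Knight theorems, the local time above $y$ is a $\mathrm{BESQ}^0$ started from $l$. Below $y$ it is an independent process started from $l$, which is $\mathrm{BESQ}^2$ down to level $0$ and $\mathrm{BESQ}^0$ afterwards [16, chapter XI].
- The absorption time of a $\mathrm{BESQ}^0$ has a density. Given that time, the process is a $\mathrm{BESQ}^4$ bridge to zero [17].
- $\mathrm{BESQ}^2$ and $\mathrm{BESQ}^4$ bridges between the same positive values have equivalent laws, by Girsanov's theorem [17].

Given $(\beta_-,\beta_+,y)$, the pair $(L(0),L(y))$ therefore has a density, and the three intervening pieces have laws equivalent to $\mathrm{BESQ}^4$ bridges. The Markov property and Brownian scaling prove the claim.

Now $t=r^2M_0$, and the moments of the normalized occupation measure depend only on $\beta_\pm$ and $M/M_0$. The map $M\mapsto c^2M$ thus multiplies $t$ by $c^2$ and leaves $y$ and these moments unchanged. By (5) and dominated convergence, it changes their joint law by $o(1)$ in total variation. The laws of $t$ and $c^2t$ also differ by $o(1)$. Given the time, the distance between the two conditional laws equals $\mathrm{TV}(\Theta_K(c,0),\Theta_K(1,0))$, by scaling. This distance therefore tends to zero.

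Next translate $\beta_-$ and $\beta_+$ by $h\sqrt t$, keeping $y$ and $f$. This map preserves $t$ and the product measure, and its action on a density is continuous in $L^1$ as $h\to0$. Hence $\mathrm{TV}(\Theta_K(1,h),\Theta_K(1,0))\to0$ uniformly in $K$. Since a shift acts bijectively on moments, the two limits give (11).

## 3. The stock share price

### 3.1. The differences and a noisy track of the price

Put $x_k=\sqrt NZ_k/\sigma$ and $X_k=x_1+\dots+x_k$, so that $S(k/N)=1+\sigma X_k/\sqrt N$. The scale of $x_k$ depends on all the earlier differences. To remove this feedback we introduce a noisy track $y_k$ of $X_k$, which is accurate enough to supply the scale.

Fix a small $\eta\le1/30$ and then a large $m_*$, both to be specified in section 3.2. Set

$$m_0=m_*,\qquad m_k=m_*+\tfrac12\min(k,N/k)^{1/2}.$$

Note that $|m_k-m_{k-1}|\le1/2$ and $\sum_km_k\lesssim N$.

Start from $y_0=0$ and an independent $e_0\sim\mathcal N(0,m_0)$. At step $k$, let $v_k$ be $1+\sigma y_{k-1}/\sqrt N$ truncated to $[e^{-\eta},e^\eta]$, and put

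$$f_k=e_{k-1}+x_k,\quad d_k=m_{k-1}+v_k^2-m_k,\quad\rho_k=\frac{m_k}{m_{k-1}+v_k^2},\quad\gamma_k=\frac{v_k^2}{m_{k-1}+v_k^2}.$$

Here $1/4\le d_k\le2$. Using fresh randomness, draw $e_k\sim\mathcal N(\rho_kf_k,\rho_kd_k)$, and set $u_k=f_k-e_k$ and $y_k=y_{k-1}+u_k$. Thus $y_k+e_k=X_k+e_0$.

We apply this construction under three laws for the differences.

- $P$ is the true law.
- Under $\tilde P$, the variable $x_k$ is $\mathcal N(0,v_k^2)$ given the past.
- $P'$ follows $P$ until the sampled price first leaves $[e^{-\eta},e^\eta]$, and uses the transitions of $\tilde P$ afterwards.

Let $G=\{\sup_{t\le1}|R(t)|\le\eta\}$. Then $P(\,\cdot\cap G)\le P'$ on events involving $x$, $y$ and $e$.

Before the exit, with $S$ the current price, $x_k$ has conditional mean $O(N^{-1/2})$, second moment $S^2+O(1/N)$ and entropy $\frac12\ln(2\pi eS^2)+\mu/N$. Also $\rho_k^2m_{k-1}\le m_k(1-\gamma_k)\le m_k-1/4$. So under $P'$

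$$Ee_k^2\le\frac{m_k-1/4}{m_{k-1}}Ee_{k-1}^2+C\big(Ee_{k-1}^2/N\big)^{1/2}+C,$$

and induction gives

$$E_{P'}e_k^2\lesssim m_k. \tag{12}$$

Before the exit, the relative entropy of the law of $x_k$ from $\mathcal N(0,v_k^2)$ is at most

$$C[N^{-1}+(S-v_k)^2]\lesssim(1+e_0^2+e_{k-1}^2)/N.$$

After the exit it is zero. Summing over $k$,

$$\mathrm{KL}(P'\|\tilde P)\le C. \tag{13}$$

### 3.2. The conditional densities

We now work under $\tilde P$, where the construction is a Kalman filter, and we use its backward decomposition [18]. Let $\mathcal F_i=\sigma(y_1,\dots,y_i)$ and $\mathcal G_k=\sigma(\mathcal F_N,e_k,\dots,e_N)$. These form a single filtration,

$$\mathcal F_0\subset\dots\subset\mathcal F_N\subset\mathcal G_N\subset\dots\subset\mathcal G_1 .$$

By induction, given $\mathcal F_{k-1}$ the variables $u_k$ and $e_k$ are independent and centred Gaussian, with variances $d_k$ and $m_k$. Define $\iota_k=x_k-\gamma_kf_k$. Given $\mathcal G_k$, it is $\mathcal N(0,v_k^2(1-\gamma_k))$, because the later variables see $(e_{k-1},x_k)$ only through $f_k$. Iterating $e_{k-1}=(1-\gamma_k)f_k-\iota_k$ gives, for $i\ge j$,

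$$x_j=\sum_{l=j}^ic_{jl}u_l+c_{ji}e_i+\iota_j-\sum_{l=j+1}^ic_{j,l-1}\iota_l,\qquad c_{ji}=\gamma_j\prod_{l=j+1}^i(1-\gamma_l). \tag{14}$$

The conditional law of $x_j$ is therefore Gaussian at every stage from $\mathcal F_{j-1}$ to $\mathcal G_j$. At each step its mean moves by $c\zeta$, and its variance drops by $c^2$ times the conditional variance of $\zeta$, which is bounded. The pairs are:

| Step | $c$ | $\zeta$ |
|---|---|---|
| $\mathcal F_{i-1}\to\mathcal F_i$ | $c_{ji}$ | $u_i$ |
| $\mathcal F_N\to\mathcal G_N$ | $c_{jN}$ | $e_N$ |
| $\mathcal G_k\to\mathcal G_{k-1}$ | $c_{j,k-1}$ | $-\iota_k$ |

Telescoping gives $\sum_jc_{ji}\le1$. Let $\gamma_k^-$ be the value of $\gamma_k$ at $v_k=e^{-\eta}$. Then $c_{ji}$ is at most the deterministic number $\bar c_{ji}=2\gamma_j^-\prod_{l=j+1}^i(1-\gamma_l^-)$, and

$$\sum_{j\le i}\bar c_{ji}\le2,\qquad\sum_{i\ge j}\bar c_{ji}\le C. \tag{15}$$

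For the second bound, $m_l\le m_j+\sqrt{l-j}$ makes the sum at most $Cm_j^{-1}\sum_{n\ge0}\exp[-n/(C(m_j+\sqrt n))]$.

Let $g$ be the standard normal density. Let $\|\cdot\|_p$ be the $L^p$ norm for $\tilde P\otimes g(x)dx$, and put $\varepsilon_j=j^{-1/4}+(j/N)^{1/4}$. Observe that $\gamma_j\lesssim\varepsilon_j^2$.

Let $p$ be any of the above conditional densities of $x_j$, with mean $\bar x$ and variance $s^2$. The mean is a conditional expectation of $\gamma_jf_j$, which is $\mathcal N(0,\gamma_jv_j^2)$ given $\mathcal F_{j-1}$. By Jensen's inequality it is sub-Gaussian, with variance parameter at most $2/m_{j-1}$. The variance lies between $(1-\gamma_j)v_j^2$ and $v_j^2$. Since $y$ is a martingale whose Gaussian increments have bounded variance, $v_j-1=O(\sqrt{j/N})$ in every $L^p$. Thus $\bar x$ and $s^2-1$ are $O(\varepsilon_j)$ in every $L^p$.

For large $m_*$ we have $|s^2-1|\le3\eta$. In that range the derivatives of $p/g$ and $g/p$ in $(\bar x,s^2)$, up to order two, are bounded by

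$$C(1+|x|+|\bar x|)^C\exp(C\eta x^2+C\bar x^2/\eta).$$

We choose $\eta$ small, and then $m_*$ large, so that this has bounded $\|\cdot\|_{32}$ norm. The derivative of $p/g$ in $\bar x$ at $(0,1)$ is $x$. Taylor's formula and Hölder's inequality now give

$$\|p/g-1\|_8+\|g/p-1\|_8\lesssim\varepsilon_j, \tag{16}$$

and, for one step of the filtration,

$$\big\|(p_{\rm new}-p_{\rm old})/g-c\zeta x\big\|_4\lesssim\bar c\,\varepsilon_j. \tag{17}$$

## 4. Empirical probability distributions

### 4.1. An entropy inequality for histograms

Let $(x_1,\dots,x_N)$ have a positive joint density $p$. For $j\le k$, let $p_j^{(k)}$ be the conditional density of $x_j$ given $x_{k+1},\dots,x_N$, and put $\lambda_k=k^{-1}\sum_{j\le k}p_j^{(k)}$. Write $Q(\lambda)$ for the law of the histogram of $N$ iid variables with a positive density $\lambda$. Then, whenever the terms are finite,

$$\mathrm{KL}\big(\mathrm{Law}(\Omega)\,\|\,Q(\lambda)\big)\le N\,\mathrm{KL}(\lambda_N\|\lambda)+\sum_{k=2}^N(k-1)\,E\,\mathrm{KL}(\lambda_{k-1}\|\lambda_k). \tag{18}$$

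To prove this, draw a histogram from $Q(\lambda)$ and order it backwards. At stage $k=N,\dots,1$, choose $x_k$ among the $k$ remaining points with probability proportional to $w_k=p_k^{(k)}/\lambda_k$. The resulting sequence has density

$$p^*(x)=N!\prod_k\lambda(x_k)\frac{w_k(x_k)}{\sum_{j\le k}w_k(x_j)}.$$

By data processing, the left side of (18) is at most $\mathrm{KL}(p\|p^*)$. Since $p=\prod_kp_k^{(k)}(x_k)$,

$$\ln\frac p{p^*}=\sum_k\ln\frac{\lambda_k(x_k)}{\lambda(x_k)}+\sum_k\ln\Big[\frac1k\sum_{j\le k}w_k(x_j)\Big].$$

Under $p$, each bracket has conditional mean $\int w_k\lambda_k=1$. The second sum thus has nonpositive expectation. In the first sum we substitute

$$\ln\frac{\lambda_j}\lambda=\ln\frac{\lambda_N}\lambda+\sum_{k>j}\ln\frac{\lambda_{k-1}}{\lambda_k}.$$

For fixed $k$, the terms with $j<k$ have total conditional mean $(k-1)\mathrm{KL}(\lambda_{k-1}\|\lambda_k)$, given $x_k,\dots,x_N$. This proves (18).

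### 4.2. The histogram given the track

Let $g_\ell$ be the density of $\mathcal N(0,e^{2\ell})$. In this section a *mixture* means a mixture of the $g_\ell$ over $|\ell|\le\eta$. Every mixture $\lambda'$ is at least $e^{-2\eta}g_{-\eta}$. So for any density $\lambda$,

$$\mathrm{KL}(\lambda\|\lambda')\le\chi^2(\lambda\|\lambda')\lesssim|\lambda-\lambda'|_\eta^2,\qquad|f|_\eta^2=\int\frac{f^2}{g_{-\eta}}. \tag{19}$$

We apply (18) under $\tilde P$, conditionally on $\mathcal G_N$, with the mixture $\lambda^y=N^{-1}\sum_kg_{\ln v_k}$. Since $e_{k-1}=e_k+u_k-x_k$, the density $p_j^{(k)}$ is that of $x_j$ given $\mathcal G_k$.

For the first term of (18), recall that $g_{\ln v_j}$ is the density of $x_j$ given $\mathcal F_{j-1}$. Hence $N(\lambda_N-\lambda^y)$ is a sum of $N+1$ martingale differences, one for each step from $\mathcal F_0$ to $\mathcal G_N$. By (15), (17) and Cauchy–Schwarz, each has bounded mean square in the Hilbert norm $|\cdot|_\eta$. Orthogonality and (19) give $N\,E\,\mathrm{KL}(\lambda_N\|\lambda^y)\le C$.

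For the second term we need the exact leading coefficient. With $\Delta_k=\lambda_{k-1}-\lambda_k$,

$$(k-1)\Delta_k=\sum_{j<k}\big(p_j^{(k-1)}-p_j^{(k)}\big)+\lambda_k-p_k^{(k)} .$$

Equations (16) and (17) then give

$$(k-1)\frac{\Delta_k}g=-\iota_kx\sum_{j<k}c_{j,k-1}+r_k,\qquad\|r_k\|_4\lesssim\varepsilon_k':=\varepsilon_k+\sum_{j<k}\bar c_{j,k-1}\varepsilon_j .$$

The numbers $\varepsilon_k'$ are bounded. Moreover $\sum_k\varepsilon_k'/(k-1)\lesssim\sum_j\varepsilon_j/j\le C$, by (15).

The first term on the right has squared $\|\cdot\|_2$ norm at most $Ev_k^2\le1+C\varepsilon_k$. By convexity, $g/\lambda_k\le k^{-1}\sum_jg/p_j^{(k)}$, and this upper bound is $1+O(\varepsilon_k)$ in $\|\cdot\|_8$. Hölder's inequality yields

$$E\int\frac{\Delta_k^2}{\lambda_k}\le\frac{1+C\varepsilon_k'}{(k-1)^2},\qquad E\int\frac{|\Delta_k|^3}{\lambda_k^2}\lesssim k^{-3}.$$

We use $(1+z)\ln(1+z)-z\le(z^2+|z|^3)/2$, valid for $z\ge-1$, and sum over $k$. The result is

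$$E\,\mathrm{KL}\big(\mathrm{Law}(\Omega\mid\mathcal G_N)\,\|\,Q(\lambda^y)\big)\le\tfrac12\ln N+C .$$

The logarithm is entirely due to the sum of the differences. Under $Q(\lambda^y)$ that sum has density at most $C/\sqrt N$. Under $\tilde P$ it is $X_N=y_N+e_N-e_0$, whose mean conditional entropy given $\mathcal G_N$ is at most $\frac12\ln(2\pi em_0)$. The sum alone therefore contributes at least $\frac12\ln N-C$.

Let $Q(\lambda,s)$ denote $Q(\lambda)$ conditioned on having sum $s$. The chain rule for relative entropy leaves

$$E_{\tilde P}\,\mathrm{KL}\big(\mathrm{Law}(\Omega\mid\mathcal G_N,X_N)\,\|\,Q(\lambda^y,X_N)\big)\le C. \tag{20}$$

### 4.3. The histogram and the occupation moments

We first note that any two mixtures satisfy

$$1+\chi^2\big(Q(\lambda,s)\|Q(\lambda',s)\big)\le C\exp\big[N\chi^2(\lambda\|\lambda')+Cs^2/N\big]. \tag{21}$$

Indeed, put $z=\int\lambda^2/\lambda'=1+\chi^2(\lambda\|\lambda')$ and $\tilde\lambda=\lambda^2/(z\lambda')$. Let $\pi_\lambda$ be the $N$-fold convolution of $\lambda$. The left side of (21) equals $z^N\pi_{\tilde\lambda}(s)\pi_{\lambda'}(s)/\pi_\lambda(s)^2$.

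Both $\pi_\lambda$ and $\pi_{\lambda'}$ are mixtures of centred Gaussians with variances of order $N$. So $\pi_{\lambda'}\lesssim N^{-1/2}$ and $\pi_\lambda(s)\gtrsim N^{-1/2}e^{-Cs^2/N}$. The density $\tilde\lambda$ is bounded, and it dominates a fixed multiple of a fixed Gaussian density. A binomial number of the $N$ summands can thus be taken Gaussian, which gives $\pi_{\tilde\lambda}\lesssim N^{-1/2}$. This proves (21).

Now take $K=2\lceil\ln N\rceil-1$. Let $\Theta$ consist of $R(1)$ and the first $K$ moments of the occupation measure of $\ln\sigma+R(t)$. Gaussian quadrature provides a probability measure $\nu_\Theta$ with the same $K$ moments. It is determined by $\Theta$ and is supported in the range of the path.

Let $Q_\Theta$ be the law of the histogram of $N$ iid variables with law $\int\mathcal N(0,e^{2\ell}/N)\,\nu_\Theta(d\ell)$, conditioned to have sum $e^{R(1)}-1$. This kernel involves $\sigma$ only through $\Theta$. Let $Q_N^*$ be the average of $Q_\Theta$ for zero drift and a reference volatility $\sigma_N^0$.

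*If the true volatility satisfies $|\sigma_N-\sigma_N^0|\sqrt{\ln N}\to0$, then for any sets $A_N$ of histograms,*

$$Q_N^*(A_N)\to0\quad\Longrightarrow\quad P(\{\Omega\in A_N\}\cap G)\to0. \tag{22}$$

Suppose that $Q_N^*(A_N)\to0$. Apply (11) with $c=\sigma_N/\sigma_N^0$ and $h=(\ln c)/\sigma_N^0$. It shows that $Q_\Theta(A_N)\to0$ in probability for volatility $\sigma_N$ and zero drift. By the Cameron–Martin formula the same holds under $P$.

On $G$, and in the units of the $x_k$, we have $Q_\Theta=Q(\lambda^\Theta,X_N)$ for a mixture $\lambda^\Theta$. The map $\ell\mapsto g_\ell$ is holomorphic and bounded in $|\cdot|_\eta$ on the complex disc $|\ell|\le1/10$. On $[-\eta,\eta]$ it is therefore Lipschitz, and within $C3^{-K}$ of its Taylor polynomial of degree $K$. Since the moments match, on $G$

$$|\lambda^y-\lambda^\Theta|_\eta\lesssim3^{-K}+\sum_k\int_{(k-1)/N}^{k/N}|\ln v_k-R(t)|\,dt .$$

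By (12) and $\sum_km_k\lesssim N$, the expectation of the right side over $G$ is $O(N^{-1/2})$. Also $X_N^2/N$ is bounded on $G$. Equations (19) and (21), with Cauchy–Schwarz, now show that $1_G\,Q(\lambda^y,X_N)(A_N)\to0$ in $P$-probability.

Choose $\delta_N\to0$ so slowly that the event $E_N=\{Q(\lambda^y,X_N)(A_N)\le\delta_N\}$ satisfies $P(G\setminus E_N)\to0$. This event depends only on $y$ and $X_N$. Draw $(y,e_N,X_N)$ from $\tilde P$, and then draw $\Omega$ from $Q(\lambda^y,X_N)$. Under this law, $E_N\cap\{\Omega\in A_N\}$ has probability at most $\delta_N$.

Any two laws satisfy $P_1(A)\le[\mathrm{KL}(P_1\|P_2)+\ln2]/\ln[1/P_2(A)]$. So the probability of the same event tends to zero under $\tilde P$, by (20), and then under $P'$, by (13). This proves (22).

## 5. Data analysis and estimators

### 5.1. The critical sample size

We return to the original units and prove (2). Put $a=\sigma\sqrt\tau$, and let $\xi_k$ be the standardized returns. The score for $\ln\sigma$ is $\sum_k(\xi_k^2-1)$, with variance $2N$. The score of a statistic is the conditional expectation of the full score. Hence

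$$\mathcal E=EF_N^2,\qquad F_N=E[\Psi_N\mid\Omega],\qquad\Psi_N=\frac1{\sqrt{2N}}\sum_k(\xi_k^2-1).$$

Let $x_k=Z_k/(aS_0)$. It suffices to consider sequences with $a\to0$ and $Na\to c\in[0,\infty]$. If $N$ stays bounded, $\Psi_N$ differs by $o(1)$ in $L^2$ from the symmetric statistic $\sum(x_k^2-1)/\sqrt{2N}$, so $\mathcal E\to1$.

Suppose next that $N\to\infty$ and $c<\infty$. Let $P_0$ be the law under which the $x_k$ are iid standard normal. Under $P_0$, the partial sum processes of $x_k/\sqrt N$ and $(x_k^2-1)/\sqrt{2N}$ converge to independent Brownian motions $B$ and $B'$.

Put $z_k=a\sum_{j<k}x_j$, which is uniformly of order $N^{-1/2}$ in probability. The true conditional density of $x_k$ is $g(\xi_k)/(1+z_{k+1})$, where

$$\xi_k=\frac1a\ln\Big(1+\frac{ax_k}{1+z_k}\Big)-\frac{\mu\tau}a .$$

We expand the logarithm of the likelihood ratio in $a$ at fixed $z_k$. The first-order terms are odd in $x_k$, and sum to a martingale of size $a\sqrt N\to0$. The remainder is of size $Na^2\to0$. Expanding what is left in $z_k$, and using the convergence of stochastic integrals [19],

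$$\ln\frac{dP}{dP_0}=\sum_k\Big[z_k(x_k^2-1)-\frac{z_k^2}2(3x_k^2-1)\Big]+o_P(1)\ \Rightarrow\ \sqrt2c\int_0^1B\,dB'-c^2\int_0^1B^2dt .$$

Jointly with this, $\Psi_N\Rightarrow\Psi=B'(1)-\sqrt2c\int_0^1B\,dt$.

The limiting likelihood ratio is positive and has mean one. The two laws are thus mutually contiguous, and Le Cam's third lemma applies [20, chapter 6]. By Girsanov's theorem, in the limit under $P$ the process $B$ is still Brownian and $\Psi$ is an independent standard normal variable. Therefore

$$\mathcal D:=B'(1)-\frac c{\sqrt2}B(1)=\Psi+\sqrt2c\int_0^1[B(t)-tB(1)]\,dt$$

is independent of $B(1)$. The last term is independent of $\Psi$ and has variance $c^2/6$. It follows that

$$E[\Psi\mid B(1),B'(1)]=\frac{\mathcal D}{1+c^2/6}.$$

We must show that the rest of the histogram adds nothing. Pass to a subsequence along which $F_N$ converges in law to some $F$, jointly with the other variables. Under $P_0$, the order of the data given $\Omega$ is uniform. By the combinatorial central limit theorem [21], the bridges of the two partial sum processes converge, conditionally on $\Omega$, to two independent Brownian bridges.

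In the limit these bridges are therefore independent of $(F,B(1),B'(1))$. The likelihood ratio depends only on $(B,B')$. So under $P$, too, $F$ and $\Psi$ are conditionally independent given $B(1)$ and $B'(1)$.

The variables $\Psi_N$ and $F_N$ have bounded fourth moments, so we may pass to the limit in the identities defining $F_N$. The two endpoints are limits of symmetric statistics, which gives $E[F\mid B(1),B'(1)]=\mathcal D/(1+c^2/6)$. We also obtain $EF^2=EF\Psi$. By conditional independence,

$$\lim\mathcal E=EF\Psi=\frac{E\mathcal D^2}{(1+c^2/6)^2}=\frac1{1+c^2/6}.$$

Finally let $c=\infty$. Fix $c'>0$, and cut the sample into blocks of length $n=\lfloor c'/a\rfloor$ and one shorter remainder. The block histograms, each divided by the price at the start of its block, are independent. Together they determine $\Omega$. Fisher information is additive and cannot be increased by taking a statistic, so $\mathcal E(N,\tau)\le\mathcal E(n,\tau)+n/N$. Hence $\limsup\mathcal E\le1/(1+c'^2/6)$ for every $c'$. *This completes the proof of (2).*

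The bound is attained by

$$\hat\sigma^2=\frac{\sum_kZ_k^2}{T\,S_0\,S(T)},\qquad S(T)=S_0+\sum_kZ_k . \tag{23}$$

Indeed, when $N\to\infty$ and $Na\to c<\infty$, a first-order expansion shows that $\sqrt N\ln(\hat\sigma/\sigma)$ converges to $\mathcal D/\sqrt2$. For the sample variance $V_Z$ of [3] and $\hat\sigma_Z^2=V_Z/(\tau S_0^2)$, the corresponding limit is $B'(1)/\sqrt2$. Thus

$$\sqrt N\ln\frac{\hat\sigma}\sigma\Rightarrow\mathcal N\Big(0,\frac12+\frac{c^2}{12}\Big),\qquad\sqrt N\ln\frac{\hat\sigma_Z}\sigma\Rightarrow\mathcal N\Big(0,\frac12+\frac{c^2}3\Big). \tag{24}$$

The first variance is the limit of $1/(2\mathcal E)$, the Cramér–Rao value for the histogram. The returns give $1/2$.

To see the orders of magnitude, take one-minute data, 252 sessions of 390 minutes per year, and an annual volatility of 15%. Then $N_c\approx5100$, about thirteen sessions. With $\mu+\sigma^2/2$ equal to 10% per year, rule (1) asks only that $T$ be much shorter than twenty years.

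### 5.2. A consistent estimator on a fixed window

Let $T$ be fixed and $N\to\infty$. Then $V_Z/\tau$ converges to the random quantity $\sigma^2T^{-1}\int_0^TS^2dt$, and (23) is inconsistent as well. Define instead, with $K=\frac18\ln N$,

$$\frac1{\tilde\sigma^2T}=\frac1{4K}\int_K^{2K}\omega^2\cosh\Big(\frac{\pi\omega}2\Big)\Big|\frac1N\sum_k|Z_k|^{i\omega}\Big|^2d\omega . \tag{25}$$

This uses neither $\mu$ nor $S_0$.

To analyse it, rescale to $T=1$. Then $Z_k=S_0(\sigma/\sqrt N)e^{R((k-1)/N)}\zeta_k$, where the variables

$$\zeta_k=\frac{\sqrt N}\sigma\big(e^{\sigma\xi_k/\sqrt N+\mu/N}-1\big)$$

are iid. For a standard normal $\xi$,

$$m(\omega):=E|\xi|^{i\omega}=\frac{2^{i\omega/2}}{\sqrt\pi}\,\Gamma\Big(\frac{1+i\omega}2\Big),\qquad|m(\omega)|^{-2}=\cosh\frac{\pi\omega}2 .$$

We have $|\ln[(e^z-1)/z]|\le|z|$, and $E\big|\ln|1+b/\xi|\big|\lesssim|b|\ln(1/|b|)$ for small $b$. Hence

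$$\big|E|\zeta_k|^{i\omega}-m(\omega)\big|\lesssim\omega N^{-1/2}\ln N.$$

Replacing each $|\zeta_k|^{i\omega}$ by its mean produces a martingale error of variance at most $1/N$. Replacing the resulting Riemann sum by $I(\omega)$ costs $O(\omega N^{-1/2})$ in $L^2$. So, up to a phase, the empirical average in (25) is $m(\omega)I(\omega)+O(\omega N^{-1/2}\ln N)$ in $L^2$.

On $[K,2K]$ we have $|m|^{-1}\le N^{\pi/16}<N^{1/5}$. The right side of (25) therefore differs from the average in (4) by $O(N^{-1/4})$ in $L^1$. Restoring $T$, *we conclude that*

$$E\big|\tilde\sigma^{-2}-\sigma^{-2}\big|\le C(\ln N)^{-1/2}, \tag{26}$$

*uniformly for bounded $\mu$ and for $\sigma$ in compact subsets of $(0,\infty)$.* In particular $\sqrt{\ln N}(\tilde\sigma-\sigma)$ is uniformly tight.

### 5.3. The best possible rate

*Fix $T$, $S_0$, $\mu$ and $\sigma_0>0$, and let $\delta_N=o((\ln N)^{-1/2})$ be positive. For any estimators $\sigma_N^*(\Omega)$ there are volatilities $\sigma_N\to\sigma_0$ such that*

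$$P_{\sigma_N}\big(|\sigma_N^*-\sigma_N|\le\delta_N\big)\to0. \tag{27}$$

Choose integers $n_N\to\infty$ with $n_N\delta_N\sqrt{\ln N}\to0$, and put $\sigma^{(j)}=\sigma_0+3j\delta_N$ for $1\le j\le n_N$. The events $A_j=\{|\sigma_N^*-\sigma^{(j)}|\le\delta_N\}$ are disjoint.

Fix an integer $J$ and cut the sample into $J$ nearly equal blocks. As before, the normalized block histograms are independent and determine $\Omega$. Rescale each block to unit length, and let $Q_N^{(J)}$ be the product of the reference laws of section 4.3 for the volatility $\sigma_0$. Some index $j_N$ has $Q_N^{(J)}(A_{j_N})\le1/n_N$.

Apply (22) to each block, with true volatility $\sigma^{(j_N)}$. It states that the law of the block histogram, restricted to the event $G$ of that block, is contiguous to its reference law. Contiguity is preserved by finite products. Hence $A_{j_N}$ has vanishing probability on the event that all $J$ blocks satisfy $G$. It follows that

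$$\limsup_N\min_jP_{\sigma^{(j)}}(A_j)\le J\sup_{\sigma\le2\sigma_0}P_\sigma\Big(\sup_{t\le2T/J}|R(t)|>\eta\Big).$$

The left side does not depend on $J$. The right side tends to zero as $J\to\infty$, by the Gaussian tail of the maximum. This proves (27), and (26) and (27) together give (B).

## 6. Conclusions

We have determined how much is lost when the volatility of a geometric Brownian motion is estimated from price differences without regard to their order. The failure found in [3] for the sample variance reflects a limit on all such estimators. The loss sets in at a sample size of order $1/(\sigma\sqrt\tau)$ and follows formula (2). On that scale the optimal procedure is to divide the sum of squared differences by the product of the first and last prices.

On a fixed window the histogram determines the volatility in the limit, but the best error decreases only as $(\ln N)^{-1/2}$. This lower bound also applies to every family of price models that contains the Wiener one. We have not determined the optimal constant in that rate, nor the corresponding upper bounds for returns with jumps.
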